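\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,fullpage,titlesec,hyperref}
\titleformat{\section}{\normalsize\bfseries}{\thesection}{1em}{}
\numberwithin{equation}{subsection}

\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{para}[subsection]{}
\newtheorem{egg}[subsection]{Example}
\newtheorem{rmk}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\V}{\mathscr{V}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Alg}{\text{-}\mathsf{Alg}}
\newcommand{\CAT}{\text{-}\mathsf{CAT}}
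\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Mnd}{\mathsf{Mnd}}
\newcommand{\Nerv}{\mathsf{Nerv}}
\newcommand{\Lan}{\mathsf{Lan}}
\newcommand{\SF}{\mathsf{SF}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\ob}{\mathop{\mathsf{ob}}}
\newcommand{\colim}{\mathop{\mathsf{colim}}\nolimits}

\begin{document}

\title{\Large\textbf{Necessary and sufficient conditions for the duality\\ between enriched varieties and monads}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lucyshyn-Wright and Parker proved that $\J$-ary varieties are dually equivalent to $\J$-ary $\V$-monads when the subcategory of arities $\J\hookrightarrow\C$ is \textit{bounded} and \textit{eleutheric}. We determine the role of eleuthericity in this theorem. It is not needed for monadicity: over any complete and cocomplete closed category $\V$, a weak form of boundedness already implies that every $\J$-ary variety is strictly monadic, and that these varieties are dually equivalent to the \textit{$\J$-nervous} monads. We then give a condition on single operations that is necessary and sufficient for these monads to be exactly the $\J$-ary ones. The condition is strictly weaker than eleuthericity and than the \textit{saturation} of Bourke and Garner, but we prove that it forces eleuthericity in every pointed or extensive ordinary category and in many closed categories.

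We also prove a converse to the Bourke--Garner theorem on saturated arities for a wide class of enriched categories. As an application, let $\V$ be extensive with terminal unit, and suppose that its non-initial objects have global elements. Then all finitary varieties over $\V$ have strongly finitary monads if and only if $\V$ is cartesian. This contains the recent negative result for metric spaces and gives new ones, for example for the Gray tensor product.
\end{abstract}

\section{Introduction}

The classical correspondence between varieties of algebras and finitary monads on $\Set$, which goes back to Lawvere \cite{Lawvere} and Linton \cite{Linton}, rests on two facts. The first is that every variety has free algebras. The second is that the free algebra on an arbitrary set is obtained from the free algebras on finite sets by a left Kan extension. Both facts follow from the commutation of finite powers with filtered colimits, and so in the classical setting there is little reason to separate them.

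Enriched versions of the correspondence were established by Kelly and Power \cite{KellyPower} for finitary monads, and by Kelly and Lack \cite{KellyLack} for strongly finitary monads on cartesian closed categories. Lucyshyn-Wright and Parker \cite{Pres,LP} unified these by replacing the finite sets with a small, full, dense sub-$\V$-category $\J$ of a $\V$-category $\C$. They define a \textit{$\J$-ary variety} by operations $\C(J,A)\to\C(C,A)$ with $J\in\ob\J$ and by diagrammatic equations. Their main theorem \cite[5.20, 5.26]{LP} is a dual equivalence
\[ \Var_\J(\C)\;\simeq\;\Mnd_\J(\C)^\op \]
between $\J$-ary varieties and the $\V$-monads that preserve left Kan extensions along $\J\hookrightarrow\C$. It assumes that $\V$ and $\C$ carry compatible enriched factorization systems, and that $\J$ is both \textit{bounded} and \textit{eleutheric}.

Eleuthericity is a strong hypothesis, and two ways around it are known. When $\V$ and $\C$ are locally presentable, Bourke and Garner \cite{BG} treat every small $\J$ by means of \textit{nervous} monads, and they show that these are left Kan extensions from $\J$ whenever $\J$ is \textit{saturated}. Lucyshyn-Wright and Parker \cite{Struct} later developed the theory of nervous monads axiomatically. They obtain free algebras for all pretheories in two cases \cite[Theorem 2.2]{Struct}: when $\J$ is contained in a bounded and eleutheric subcategory of arities, and when $\V$ is locally bounded and $\C$ is $\V$-sketchable. Thus, over a general base, eleuthericity is still used to produce free algebras. Moreover, all of these results give only sufficient conditions. In the negative direction, Ad\'amek \cite{Adamek} and, independently, Mardare, Ghani, and Rischel \cite{MGR} recently found varieties of metric algebras whose monads are not strongly finitary.

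In this paper we separate the two classical facts and obtain an exact form of the duality theorem (\ref{main}). We first prove that free algebras exist whenever $\J$ is \textit{chain-bounded} (\ref{chainbounded}). This condition is implied by the boundedness of \cite{LP}, and it involves only one ordinary factorization system on $\C$ and one limit ordinal. Under this condition alone, $\J$-ary varieties are dually equivalent to $\J$-nervous monads. Example \ref{heyting} shows that this covers cases outside both classes of \cite{Struct}. If $\V$ is locally presentable and weak Vop\v{e}nka's principle holds, then no condition on $\J$ is needed at all (\ref{wvp}).

We then prove that the monads so obtained are precisely the $\J$-ary monads \textit{if and only if} $\J$ is \textit{weakly eleutheric} (\ref{weak}), a condition that refers only to algebras with one operation and no equations. The implications
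\[ \text{eleutheric}\;\Longrightarrow\;\text{saturated}\;\Longrightarrow\;\text{weakly eleutheric} \]
are both strict (\ref{lattice}, \ref{rings}). However, we show that they reverse in many familiar settings (\ref{necessity}). For instance, if $\C$ is a pointed or extensive ordinary category, then the conclusion of \cite[5.20]{LP} \textit{implies} that $\J$ is eleutheric.

One may instead ask only that the monad of each variety be a left Kan extension from $\J$, as in \cite{BG,KellyLack,Adamek}. Under hypotheses stated in \ref{induced}, we prove that even this forces saturation, which is a converse to \cite[Theorem 43]{BG}. It follows that, within a large class of closed categories, the cartesian hypothesis of Kelly and Lack is necessary (\ref{cartesian}). The failure for metric spaces is one instance.

Some of our tools are adapted from earlier work. The transfinite construction in \S\ref{sec:free} follows the method of Kelly \cite{KellyTrans} and of Koubek and Reiterman \cite{KR}; compare also Fiore and Hur \cite{FH}. The formal results of \S\ref{sec:nervous} are variants of results in \cite{BG,Struct} and of the relative monadicity and nerve theorems of Arkor and McDermott \cite{AM1,AM2}, and a related treatment of presentations is announced in the introduction of \cite{Struct}. We include direct proofs of the statements that we need. We do not decide whether eleuthericity by itself guarantees free algebras.

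The paper is organized as follows. In \S\ref{sec:background} we fix our data and recall the notions of \cite{LP}. In \S\ref{sec:nervous} we show that varieties with free algebras correspond to nervous monads, and in \S\ref{sec:free} we construct free algebras. In \S\ref{sec:duality} we prove the exact duality theorem, and in \S\ref{sec:necessity} we show when eleuthericity is necessary. In \S\ref{sec:induced} we treat monads that are left Kan extensions, including strongly finitary monads. In \S\ref{sec:examples} we give examples that separate the hypotheses.

\section{Background and given data}\label{sec:background}

We follow \cite{Kelly} for enriched category theory. As in \cite{LP}, sets and families may be large unless they are called small.

\begin{para}\label{data}
Throughout, $\V$ is a locally small, complete and cocomplete symmetric monoidal closed category with unit $I$, and $\C$ is a cocomplete $\V$-category. We fix a small \textbf{subcategory of arities} $j:\J\hookrightarrow\C$, i.e.\ a small, full, dense sub-$\V$-category. Nothing more is assumed unless it is stated.

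The nerve $N:\C\to[\J^\op,\V]$, given by $NX=\C(j-,X)$, is fully faithful and has a left adjoint, so $\C$ is also complete. We write $V\otimes A$ and $[V,A]$ for tensors and cotensors. For $K\in\ob\J$ and $B\in\ob\C$ we put
\[ P_{K,B}\;:=\;\C(K,-)\otimes B\;:\;\C\longrightarrow\C. \tag*{\qed}\]
\end{para}

\begin{para}\label{jary}
Let $\Phi_\J$ be the class of weights $NX$ with $X\in\ob\C$, so that $(\Lan_jD)X=NX*D$ for $D:\J\to\C$. A $\V$-endofunctor $E$ of $\C$ is \textbf{$\J$-ary} if it preserves $\Phi_\J$-colimits \cite[2.3]{LP}. It is \textbf{$\J$-induced} if the canonical transformation $\Lan_j(Ej)\to E$ is invertible \cite{BG}. We apply both terms to $\V$-monads through their endofunctors, and we write $\Mnd_\J(\C)$ for the category of $\J$-ary $\V$-monads.

Every $\J$-ary endofunctor is $\J$-induced, by density. The identity $\Id$ and each $P_{K,B}$ are $\J$-induced, and both classes of endofunctors are closed under retracts and small pointwise colimits. A transformation between $\J$-induced endofunctors is invertible as soon as it is invertible on $\J$.

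The subcategory $\J$ is \textbf{eleutheric} if each $\C(K,-):\C\to\V$ with $K\in\ob\J$ preserves $\Phi_\J$-colimits \cite{Pres}. It is \textbf{saturated} if $\J$-induced endofunctors are closed under composition \cite[Definition 39]{BG}. \qed
\end{para}

\begin{lem}\label{satlem}
$\J$ is saturated iff every $P_{K,B}$ is $\J$-ary. Hence eleuthericity implies saturation, and the converse holds if $\C=\V$.
\end{lem}
\begin{proof}
Since $(\Lan_jD)j\cong D$, an endofunctor $E$ is $\J$-ary iff $E\circ\Lan_jD$ is $\J$-induced for every $D$. So $\J$ is saturated iff every $\J$-induced $E$ is $\J$-ary. Each such $E$ is a coend of the $\J$-induced endofunctors $P_{K,EK'}$, which gives the first claim. For the others, $-\otimes B$ is cocontinuous, and if $\C=\V$ we may take $B=I$.
\end{proof}

\begin{para}\label{varieties}
We recall the notion of variety from \cite[\S5]{LP}, which makes sense in the present generality \cite[5.18]{LP}. A \textbf{signature} is a small set $\cS$ of symbols $\sigma$, each with an arity $J_\sigma\in\ob\J$ and a parameter $C_\sigma\in\ob\C$. An \textbf{$\cS$-algebra} is an object $A$ with morphisms $\sigma^A:\C(J_\sigma,A)\to\C(C_\sigma,A)$, or equivalently $P_{J_\sigma,C_\sigma}A\to A$. These form a $\V$-category $\cS\Alg$, whose hom-object from $A$ to $B$ is the intersection over $\sigma\in\cS$ of the subobjects of $\C(A,B)$ expressing preservation of $\sigma$. Lifts of a $\V$-functor $H$ to $\cS\Alg$ correspond to families of $\V$-natural transformations $\C(J_\sigma,H-)\to\C(C_\sigma,H-)$ \cite[5.5]{LP}.

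A \textbf{natural operation} of arity $J\in\ob\J$ and parameter $C\in\ob\C$ is a family $\omega_A:\C(J,A)\to\C(C,A)$ that is $\V$-natural in $A\in\cS\Alg$. We write $\omega_A(x):C\to A$ for its value at $x:J\to A$. A \textbf{presentation} $\cP$ is a signature $\cS$ with a small family of parallel pairs $\omega\doteq\nu$ of natural operations. The \textbf{$\J$-ary variety} $\cP\Alg$ is the full sub-$\V$-category of $\cS\Alg$ on the algebras $A$ with $\omega_A=\nu_A$ for all these pairs. With their forgetful $\V$-functors $U$, the varieties form a full subcategory $\Var_\J(\C)$ of $\V\CAT/\C$. \qed
\end{para}

\begin{para}\label{limits}
Since $\C(J,-)$ and $\C(C,-)$ preserve limits, $U:\cP\Alg\to\C$ creates small weighted limits, and natural operations on a limit are the limits of the corresponding operations. By \cite[Theorem 4.85]{Kelly}, $U$ therefore has a left adjoint as soon as the ordinary functor $U_0$ has one.

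For an $\cS$-algebra $A$ and an arity $K$, we write $A^{(K)}$ for the cotensor $[\C(K,A),A]$ in $\cS\Alg$, and $g_K:K\to A^{(K)}$ for the transpose of the identity of $\C(K,A)$. If $\omega$ is a natural operation of arity $K$, then
\begin{equation}\label{eq:generic}
\omega_{A^{(K)}}(g_K)\ \text{ is the transpose of }\ \omega_A.
\end{equation}
\end{para}

\begin{para}\label{monads}
The semantics functor $\T\mapsto\T\Alg$, from the opposite of the category of $\V$-monads on $\C$ to $\V\CAT/\C$, is fully faithful \cite[Chapter II]{Dubuc}. A $\T$-algebra $(A,a)$ carries operations
\[ \alpha_J\;:=\;\C(TJ,a)\circ T_{JA}\;:\;\C(J,A)\longrightarrow\C(TJ,A)\qquad(J\in\ob\J). \]
If $\T$ is induced by an adjunction $F\dashv U:\cP\Alg\to\C$, then each $\cP$-algebra $A$ is in particular a $\T$-algebra. By the Yoneda lemma \cite[3.3]{LP}, every natural operation $\omega$ of arity $J$ then satisfies
\begin{equation}\label{eq:yoneda}
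\omega_A=\C(t_\omega,A)\circ\alpha_J,\qquad\text{where } t_\omega:=\omega_{FJ}(\eta_J).
\end{equation}
\end{para}

\section{Varieties with free algebras and nervous monads}\label{sec:nervous}

\begin{para}\label{PT}
Let $\T$ be a $\V$-monad on $\C$, with Kleisli extension morphisms $m_{JK}:\C(J,TK)\to\C(TJ,TK)$. We write $\cP_\T$ for the presentation of the algebras of the relative monad $Tj$ \cite[8.4, 8.7]{LP}. It has an operation $\alpha_J:\C(J,A)\to\C(TJ,A)$ for each arity $J$, subject to
\begin{gather}
\C(\eta_J,A)\circ\alpha_J=1,\label{eq:unit}\\
c\circ(m_{JK}\otimes\alpha_K)=\alpha_J\circ c\circ(1\otimes\alpha_K)\;:\;\C(J,TK)\otimes\C(K,A)\longrightarrow\C(TJ,A),\label{eq:assoc}
\end{gather}
where $c$ denotes composition. The operations of \ref{monads} define a $\V$-functor $R:\T\Alg\to\cP_\T\Alg$ over $\C$, and the operations of $R(TK,\mu_K)$ are the $m_{JK}$.

Let $\bar\alpha_K:TK\to A^{(K)}$ be the transpose of $\alpha_K$. Transposing the two equations shows that together they say the following:
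\begin{equation}\label{eq:transposed}
\text{each }\bar\alpha_K:R(TK,\mu_K)\to A^{(K)}\text{ is a homomorphism with }\bar\alpha_K\circ\eta_K=g_K.
\end{equation}
Consequently $R(TK,\mu_K)$ is the free $\cP_\T$-algebra on the arity $K$. Indeed, for $x:K\to A$ the composite $[x,A]\circ\bar\alpha_K=\alpha_K(x)$ is a homomorphism extending $x$. Conversely, every homomorphism $h:R(TK,\mu_K)\to A$ satisfies $h=h\circ m_{KK}(\eta_K)=\alpha_K(h\circ\eta_K)$. \qed
\end{para}

\begin{defn}
A $\V$-monad $\T$ is \textbf{$\J$-nervous} if $R:\T\Alg\to\cP_\T\Alg$ is an isomorphism. We write $\Nerv_\J(\C)$ for the category of such monads. We say that $\J$ \textbf{admits free algebras} if the forgetful $\V$-functor of every $\J$-ary variety has a left adjoint. \qed
\end{defn}

\noindent By the nerve theorem of \cite{AM2}, this notion of nervous monad agrees with that of \cite{BG,Struct}. We use only the definition just given.

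\begin{prop}\label{monadic}
Let $\cP$ be a presentation with signature $\cS$, and suppose that $U:\cP\Alg\to\C$ has a left adjoint $F$, inducing the $\V$-monad $\T$. Then the comparison $M:\cP\Alg\to\T\Alg$ is an isomorphism, and $\T$ is $\J$-nervous.
\end{prop}
\begin{proof}
Define $\Lambda:\cP_\T\Alg\to\cS\Alg$ over $\C$ by $\sigma^{\Lambda A}=\C(t_\sigma,A)\circ\alpha_{J_\sigma}$. It commutes with cotensors, and $\Lambda RM$ is the inclusion by \eqref{eq:yoneda}. Let $A$ be a $\cP_\T$-algebra. Applying $\Lambda$ to \eqref{eq:transposed}, we find that
\begin{equation}\label{eq:hom}
\bar\alpha_K:FK\to(\Lambda A)^{(K)}\text{ is an $\cS$-homomorphism with }\bar\alpha_K\circ\eta_K=g_K.
\end{equation}
If $\omega\doteq\nu$ is an equation of $\cP$ of arity $K$, then by \eqref{eq:generic} and naturality the transposes of $\omega_{\Lambda A}$ and $\nu_{\Lambda A}$ are $\bar\alpha_K\circ t_\omega$ and $\bar\alpha_K\circ t_\nu$. These agree because $FK$ satisfies the equation. So $\Lambda$ takes values in $\cP\Alg$.

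Since $FK$ is free, \eqref{eq:hom} shows that the operations of $A$ are determined by $\Lambda A$. As $\Lambda RM\Lambda A=\Lambda A$, it follows that $RM\Lambda A=A$.

Now let $(A,a)$ be a $\T$-algebra. Then $a:MFA\to(A,a)$ is a $\T$-homomorphism, so $a:FA\to\Lambda R(A,a)$ is a homomorphism of $\cP$-algebras with $a\circ\eta_A=1$. Hence $a$ is the counit, which says that $M\Lambda R(A,a)=(A,a)$.

All the forgetful $\V$-functors here are monomorphic on hom-objects, so $\V$-functors over $\C$ between these $\V$-categories are determined by their action on objects. Thus $\Lambda RM$, $RM\Lambda$, and $M\Lambda R$ are identities, and so $M$ and $R$ are invertible.
\end{proof}

\begin{cor}\label{nervdual}
If $\J$ admits free algebras, then a $\V$-category over $\C$ is isomorphic to a $\J$-ary variety iff it is isomorphic to $\T\Alg$ for a $\J$-nervous $\T$. Hence $\Var_\J(\C)\simeq\Nerv_\J(\C)^\op$.
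\end{cor}
\begin{proof}
This follows from \ref{monadic} and \ref{monads}, since $\cP_\T\Alg$ is a variety.
\end{proof}

\section{Free algebras without eleuthericity}\label{sec:free}

\begin{defn}\label{chainbounded}
Let $(\E,\M)$ be an ordinary factorization system on $\C_0$, not necessarily proper, such that every family of $\E$-morphisms with a common domain has a wide pushout. Let $\lambda$ be a small limit ordinal. A cocone $(Y_\beta\to Y)_{\beta<\lambda}$ on a $\lambda$-chain is \textbf{tight} if $\colim_\beta Y_\beta\to Y$ lies in $\E$. An endofunctor of $\C_0$ is \textbf{$\lambda$-bounded} if it sends every such tight cocone with components in $\M$ to a tight cocone.

We say that $\J$ is \textbf{chain-bounded} if, for some such $(\E,\M)$ and $\lambda$, every $P_{K,B}$ is $\lambda$-bounded. \qed
\end{defn}

\begin{rmk}\label{boundedimplies}
A subcategory of arities that is bounded in the sense of \cite[2.1, 2.2]{LP} is chain-bounded. In that setting there is a regular cardinal $\lambda$ for which each $\C(K,-)$ sends the cocones above to tight cocones in $\V$. Moreover $\C(B,-)$ preserves the right classes of the given factorization systems, so its left adjoint $-\otimes B$ preserves the left classes, and hence tightness. \qed
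\end{rmk}

\noindent Fix $(\E,\M)$ and $\lambda$ as in \ref{chainbounded}. Call a family $(m^i:Y\to A_i)_i$ an \textbf{$\M$-source} if, whenever $e\in\E$ and $g^i\circ e=m^i\circ f$ for all $i$, there is a morphism $d$ with $d\circ e=f$ and $m^i\circ d=g^i$ for all $i$. The next lemma is standard.

\begin{lem}\label{sources}
(1) Every $\E$-morphism is an epimorphism. (2) Every family $(y^i:Y\to A_i)_i$ factors as an $\E$-morphism followed by an $\M$-source. (3) If $(m^i\circ h)_i$ is an $\M$-source, then $h\in\M$.
\end{lem}
\begin{proof}
(1) Suppose $fe=ge$ with $e\in\E$ and $f\ne g$. Let $L$ be the set of all morphisms of $\C_0$. The wide pushout of $L$ copies of $e$ is then the domain of $2^{|L|}$ distinct morphisms, which is impossible.

(2) Let $e:Y\to Y'$ be the wide pushout of all the $\E$-morphisms through which every $y^i$ factors. Then $e\in\E$ and $y^i=m^ie$ for some $m^i$. Suppose $g^ie'=m^if$ with $e'\in\E$, and form a pushout $e''f=f'e'$. Every $y^i$ factors through $e''e\in\E$, so there is a morphism $k$ with $ke''e=e$. By (1) we have $ke''=1$, and $d=kf'$ is the required diagonal.

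(3) Suppose $hp=qe$ with $e\in\E$. The $\M$-source $(m^ih)_i$ gives $d$ with $de=p$, and then $hd=q$ by (1).
\end{proof}

\begin{prop}\label{transfinite}
Let $S$ and $G$ be $\lambda$-bounded endofunctors of $\C_0$, and let $\iota:\Id\to S$ and $l,r:G\rightrightarrows SS$ be natural transformations. Let $\mathcal A$ be the category of those $S$-algebras $a:SA\to A$ for which
\[ a\circ\iota_A=1\qquad\text{and}\qquad a\circ Sa\circ l_A=a\circ Sa\circ r_A. \]
Then the forgetful functor $\mathcal A\to\C_0$ has a left adjoint.
\end{prop}
\begin{proof}
Fix an object $X$, and let $(x^i:X\to A_i)_i$ be the family of all morphisms from $X$ to objects $(A_i,a_i)$ of $\mathcal A$. We construct a chain $(Y_\beta)_{\beta\le\lambda}$ with connecting morphisms $y_{\gamma\beta}:Y_\gamma\to Y_\beta$, together with $\M$-sources $(m^i_\beta:Y_\beta\to A_i)_i$ and epimorphisms $s_\beta:SY_\beta\to Y_{\beta+1}$, such that for $\gamma\le\beta$:
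\begin{enumerate}[label=(\alph*),nosep]
\item $m^i_\beta\circ y_{\gamma\beta}=m^i_\gamma$ and $m^i_{\beta+1}\circ s_\beta=a_i\circ Sm^i_\beta$;
\item $y_{\beta,\beta+1}=s_\beta\circ\iota$ and $s_\beta\circ Sy_{\gamma\beta}=y_{\gamma+1,\beta+1}\circ s_\gamma$;
\item $s_{\gamma+1}\circ Ss_\gamma\circ l=s_{\gamma+1}\circ Ss_\gamma\circ r$.
\end{enumerate}
We obtain $X\to Y_0$ and $(m^i_0)_i$ by applying \ref{sources}(2) to $(x^i)_i$. At a limit ordinal $\beta$ we apply it to the induced family $(\colim_{\gamma<\beta}Y_\gamma\to A_i)_i$.

For the successor step, let $q:SY_\beta\to Z$ be the joint coequalizer of the pairs
\[ Sy_{\gamma\beta},\quad \iota\circ y_{\gamma+1,\beta}\circ s_\gamma\;:\;SY_\gamma\rightrightarrows SY_\beta\qquad(\gamma<\beta) \]
and, if $\beta=\gamma+1$, of the pair $Ss_\gamma\circ l,\ Ss_\gamma\circ r$. Each $a_i\circ Sm^i_\beta$ coequalizes these pairs. For a pair of the first kind, both composites equal $m^i_{\gamma+1}\circ s_\gamma$, by (a) and $a_i\circ\iota=1$. For the last pair, the composites are $a_i\circ Sa_i\circ l\circ Gm^i_\gamma$ and $a_i\circ Sa_i\circ r\circ Gm^i_\gamma$, which agree. Factor the induced family $(Z\to A_i)_i$ as $e:Z\to Y_{\beta+1}$ in $\E$ followed by an $\M$-source $(m^i_{\beta+1})_i$. Put $s_\beta=e\circ q$ and $y_{\beta,\beta+1}=s_\beta\circ\iota$. Then (a)--(c) continue to hold.

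Write $Y=Y_\lambda$, $y_\beta=y_{\beta\lambda}$, and $m^i=m^i_\lambda$. The cocone $(y_\beta)_{\beta<\lambda}$ is tight by construction, and its components lie in $\M$ by (a) and \ref{sources}(3). Hence $(Sy_\beta)$ and $(Gy_\beta)$ are tight, and all three families are jointly epimorphic. By (b), the morphisms $y_{\beta+1}\circ s_\beta$ form a cocone on the chain $(SY_\beta)$. By (a), we may apply the diagonal property of $(m^i)_i$ to the $\E$-morphism $\colim_\beta SY_\beta\to SY$. This gives $a:SY\to Y$ with
\[ a\circ Sy_\beta=y_{\beta+1}\circ s_\beta\qquad\text{and}\qquad m^i\circ a=a_i\circ Sm^i. \]
Now $a\circ\iota\circ y_\beta=y_{\beta+1}\circ s_\beta\circ\iota=y_\beta$, so $a\circ\iota=1$. Also
\[ a\circ Sa\circ l\circ Gy_\beta=y_{\beta+2}\circ s_{\beta+1}\circ Ss_\beta\circ l, \]
and likewise for $r$. So $(Y,a)$ lies in $\mathcal A$ by (c).

Each $x^i$ extends to the homomorphism $m^i$. If two homomorphisms out of $(Y,a)$ agree on $X$, then they agree on every $Y_\beta$ with $\beta\le\lambda$. This follows by induction, because $X\to Y_0$, the $s_\beta$, and the morphisms $\colim_{\gamma<\beta}Y_\gamma\to Y_\beta$ at limit stages are epimorphisms. So $(Y,a)$ is free on $X$.
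\end{proof}

\begin{theo}\label{free}
If $\J$ is chain-bounded, then $\J$ admits free algebras.
\end{theo}
\begin{proof}
Let $\cP$ be a presentation with signature $\cS$. The identity is $\lambda$-bounded, and so is any small coproduct of $\lambda$-bounded endofunctors. We first apply \ref{transfinite} with $S=\Id+\coprod_\sigma P_{J_\sigma,C_\sigma}$, with $\iota$ the first injection, and with $G$ constant at the initial object. By \ref{limits}, this shows that $\cS\Alg\to\C$ has a left adjoint. Let $\T$ be the induced $\V$-monad.

By \ref{monadic} we have $\cS\Alg\cong\cP_\T\Alg$. By \eqref{eq:yoneda}, this isomorphism carries $\cP\Alg$ onto the $\cP_\T$-algebras that satisfy
\begin{equation}\label{eq:flat}
\C(t_\omega,A)\circ\alpha_J=\C(t_\nu,A)\circ\alpha_J
\end{equation}
for each equation $\omega\doteq\nu$ of $\cP$.

Now let $S=\Id+\coprod_{J\in\ob\J}P_{J,TJ}$, with injections $\iota$ and $\iota_J$. A family of operations $\alpha_J$ on $A$ is the same as a morphism $a:SA\to A$ with $a\circ\iota=1$. After transposition, each of \eqref{eq:unit}, \eqref{eq:assoc}, and \eqref{eq:flat} equates two morphisms $P_{K,B}A\rightrightarrows A$ for suitable $K$ and $B$. The right side of \eqref{eq:assoc} is $a\circ Sa$ composed with the natural morphism
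\[ \C(K,A)\otimes\C(J,TK)\otimes TJ\to\C\bigl(J,\C(K,A)\otimes TK\bigr)\otimes TJ\xrightarrow{\C(J,\iota_K)\otimes1}\C(J,SA)\otimes TJ\xrightarrow{\iota_J}SSA. \]
Every other side is $a\circ f_A$ for a natural transformation $f:P_{K,B}\to S$, and $a\circ f_A=a\circ Sa\circ\iota_{SA}\circ f_A$. Taking $G$ to be the coproduct of these $P_{K,B}$, we identify $\cP\Alg_0$ with a category $\mathcal A$ as in \ref{transfinite}. The result follows by \ref{limits}.
\end{proof}

\begin{cor}\label{amenable}
Every chain-bounded $\J$ is strongly amenable in the sense of \cite{Struct}: the $\V$-category of concrete models of each $\J$-pretheory has free objects over $\C$.
\end{cor}
\begin{proof}
The proof of \cite[9.1]{LP} presents this $\V$-category as a $\J$-ary variety, and that construction does not use boundedness or eleuthericity.
\end{proof}

\noindent Over a locally presentable base, a set-theoretic hypothesis can replace chain-boundedness. We use the theorem of Ad\'amek, Rosick\'y, and Trnkov\'a that, under weak Vop\v{e}nka's principle, every limit-closed full subcategory of a locally presentable category is reflective \cite{ART}, \cite[6.22]{AR}. This principle is strictly weaker than Vop\v{e}nka's principle \cite{Wilson}.

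\begin{theo}\label{wvp}
Suppose that $\V_0$ is locally presentable and that weak Vop\v{e}nka's principle holds. Then $\J$ admits free algebras.
\end{theo}
\begin{proof}
Put $\widehat\J=[\J^\op,\V]$, so that $\widehat\J_0$ is locally presentable. Given a presentation $\cP$ with signature $\cS$, let $\mathcal K$ be the category of presheaves $Q$ equipped with morphisms $QJ_\sigma\to\widehat\J(NC_\sigma,Q)$ for $\sigma\in\cS$. This is the inserter of two right adjoint, hence accessible, functors $\widehat\J_0\to\V_0^\cS$. So $\mathcal K$ is accessible, and the functor $\mathcal K\to\widehat\J_0$ is accessible and creates limits \cite[2.72]{AR}. Thus $\mathcal K$ is locally presentable and this functor has a left adjoint \cite[2.47, 1.66]{AR}.

The nerve induces a continuous full embedding of the complete category $\cP\Alg_0$ into $\mathcal K$, which is reflective by the theorem just quoted. Hence $N_0U_0$ has a left adjoint $L$. Since $N$ is fully faithful, $LN_0$ is left adjoint to $U_0$, and \ref{limits} applies.
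\end{proof}

\begin{rmk}\label{isbell}
Some hypothesis is needed in \ref{free} and \ref{wvp}. If there are no measurable cardinals, then $\{\mathbb N\}$ is dense in $\Set^\op$ \cite{Isbell}. Algebras for one operation with arity and parameter $\mathbb N$ are functions $A\to\mathbb N^{\mathbb N^A}$. An initial such algebra would be a bijection by Lambek's lemma, contradicting Cantor's theorem. \qed
\end{rmk}

\section{The exact duality theorem}\label{sec:duality}

\begin{defn}\label{weak}
Write $(K,B)\Alg$ for the variety with one operation, of arity $K$ and parameter $B$, and no equations. We say that $\J$ is \textbf{weakly eleutheric} if $(K,B)\Alg\to\C$ creates $\Phi_\J$-colimits for all $K\in\ob\J$ and $B\in\ob\C$. That is, each colimit cylinder in $\C$ for a diagram of algebras lifts uniquely, and the lifted cylinder is a colimit. \qed
\end{defn}

\noindent The $\V$-category $(K,B)\Alg$ consists of the algebras for the endofunctor $P_{K,B}$, so its forgetful $\V$-functor creates the colimits that $P_{K,B}$ preserves. By \ref{satlem}, every saturated $\J$ is therefore weakly eleutheric.

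\begin{prop}\label{creation}
If $\J$ is weakly eleutheric, then the forgetful $\V$-functor of every $\J$-ary variety creates $\Phi_\J$-colimits.
\end{prop}
\begin{proof}
Let $D:\J\to\cP\Alg$ and $W\in\Phi_\J$, and put $Y=W*UD$. For each symbol $\sigma$ of the signature $\cS$, there is a unique operation $\sigma^Y$ for which the colimit cylinder lifts to $(J_\sigma,C_\sigma)\Alg$, and the lifted cylinder is a colimit there. Hom-objects of $\cS\Alg$ are intersections of those of the $(J_\sigma,C_\sigma)\Alg$, and the limit functor $\{W,-\}$ preserves intersections. So the cylinder lifts uniquely to $\cS\Alg$, and it is a colimit there.

Let $\omega\doteq\nu$ be an equation of $\cP$, of arity $J$ and parameter $C$. Its two sides define $\V$-functors $\cS\Alg\rightrightarrows(J,C)\Alg$ over $\C$ that have the same composite with $D$. Thus $(Y,\omega_Y)$ and $(Y,\nu_Y)$ both lift the colimit cylinder of this composite. By uniqueness, $\omega_Y=\nu_Y$.
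\end{proof}

\begin{theo}\label{exact}
The following are equivalent:
\begin{enumerate}[label=\textnormal{(\arabic*)},nosep]
\item $\J$ admits free algebras and is weakly eleutheric;
\item every $\J$-ary variety is isomorphic over $\C$ to $\T\Alg$ for a $\J$-ary $\V$-monad $\T$;
\item up to isomorphism over $\C$, the $\J$-ary varieties are precisely the $\V$-categories of algebras of $\J$-ary $\V$-monads.
\end{enumerate}
\end{theo}
\begin{proof}
Clearly (3) implies (2). If $\T$ is $\J$-ary, then $\T\Alg\to\C$ creates $\Phi_\J$-colimits, so (2) implies (1).

Assume (1). Each variety is strictly monadic by \ref{monadic}, and its monad $UF$ is $\J$-ary by \ref{creation}. It remains to show that every $\J$-ary $\V$-monad $\T$ is $\J$-nervous. By what we have just proved, $\cP_\T\Alg\cong\T'\Alg$ for a $\J$-ary $\T'$. So $R:\T\Alg\to\cP_\T\Alg$ corresponds to a monad morphism $\varphi:\T'\to\T$. Its component $\varphi_X$ is the homomorphism from the free $\cP_\T$-algebra on $X$ to $R(TX,\mu_X)$ that extends $\eta_X$. By \ref{PT}, this is invertible when $X$ is an arity. Both monads are $\J$-induced, so $\varphi$ is invertible, and hence so is $R$.
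\end{proof}

\noindent Combining \ref{nervdual}, \ref{free}, \ref{wvp}, and \ref{exact}, we obtain our main theorem. By \ref{boundedimplies}, it contains \cite[5.20, 5.26]{LP}.

\begin{theo}\label{main}
Let $\J$ be a small subcategory of arities in a cocomplete $\V$-category $\C$. Suppose either that $\J$ is chain-bounded, or that $\V_0$ is locally presentable and weak Vop\v{e}nka's principle holds.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item Every $\J$-ary variety is strictly monadic over $\C$, and semantics gives an equivalence
\[ \Var_\J(\C)\;\simeq\;\Nerv_\J(\C)^\op. \]
\item The $\J$-nervous $\V$-monads are precisely the $\J$-ary $\V$-monads if and only if $\J$ is weakly eleutheric. In that case, and in particular when $\J$ is saturated,
\[ \Var_\J(\C)\;\simeq\;\Mnd_\J(\C)^\op. \tag*{\qed}\]
\end{enumerate}
\end{theo}

\section{The necessity of eleuthericity}\label{sec:necessity}

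Recall that a category is \textbf{pointed} if it has a zero object, and \textbf{extensive} if its finite coproducts are disjoint and stable under pullback \cite{CLW}. In either case, if a coproduct $f+g$ of morphisms is invertible then so is $g$, since $g$ is a retract or a pullback of $f+g$.

\begin{prop}\label{key}
Suppose that $\C_0$ is pointed or extensive and that $\J$ is weakly eleutheric. If $K\in\ob\J$ and there exists a morphism $B\to K$, then $P_{K,B}$ is $\J$-ary.
\end{prop}
\begin{proof}
Write $P=P_{K,B}$. The morphism $B\to K$, followed by evaluation, gives a $\V$-natural transformation $\rho:P\to\Id$. So $\Id+P$ lifts to a $\V$-functor $H:\C\to(K,B)\Alg$, where $HA$ has the operation
\[ \tau_A\;:\;P(A+PA)\xrightarrow{P(1,\rho_A)}PA\xrightarrow{\ \iota_2\ }A+PA. \]
Note that $\tau_A\circ P\iota_1=\iota_2$.

Let $W\in\Phi_\J$ and $D:\J\to\C$. Put $Y=W*D$ and $Z=W*PD$, and let $\theta:Z\to PY$ be the comparison. By hypothesis, the colimit $W*HD$ exists and consists of $Y+Z$ with an operation $s:P(Y+Z)\to Y+Z$. Define
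\[ s'\;:=\;s\circ P\iota_1\;:\;PY\longrightarrow Y+Z. \]

Because the colimit cylinder lifts, the composite of $s$ with the comparison $W*P(D+PD)\to P(Y+Z)$ is $W*\tau D$. Precomposing with $W*P\iota_1$ gives $s'\circ\theta=\iota_2$.

The comparison $W*HD\to HY$ is a homomorphism with underlying morphism $1_Y+\theta$, so $(1_Y+\theta)\circ s=\tau_Y\circ P(1_Y+\theta)$. Precomposing with $P\iota_1$ gives $(1_Y+\theta)\circ s'=\iota_2$.

These two equations show that $(\iota_1,s'):Y+PY\to Y+Z$ is inverse to $1_Y+\theta$. Hence $\theta$ is invertible.
\end{proof}

\begin{theo}\label{necessity}
Suppose that $\C_0$ is pointed or extensive and that $\J$ is weakly eleutheric.
\begin{enumerate}[label=\textnormal{(\arabic*)},nosep]
\item If $\V=\Set$, then $\J$ is eleutheric.
\item If $\C=\V$ and each non-initial arity $K$ admits a morphism $I\to K$, then $\J$ is eleutheric.
\item If each non-initial arity $K$ has a global element $1\to K$, then $\J$ is saturated.
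\end{enumerate}
The conditions on arities in \textnormal{(2)} and \textnormal{(3)} are automatic when $\C_0$ is pointed.
\end{theo}
\begin{proof}
Let $K\in\ob\J$, $X\in\ob\C$, and $D:\J\to\C$. Let
\[ \kappa\;:\;NX*\C(K,D-)\longrightarrow\C(K,NX*D) \]
be the comparison, so that the comparison for $P_{K,B}$ is $\kappa\otimes B$. If $K$ is initial, then $\C(K,D-)\cong\J(K,-)$. The domain of $\kappa$ is then $\C(K,X)$, so its domain and codomain are both terminal and $\kappa$ is invertible.

Suppose that $K$ is not initial. By \ref{key}, $\kappa\otimes B$ is invertible for every $B$ that admits a morphism to $K$. In (3) this is every $B$, so \ref{satlem} applies. In (2) we take $B=I$. In (1) we take $B=K$ and apply $\C(-,K+K)$, finding that $\Set(\kappa,\C(K,K+K))$ is a bijection. The two injections $K\to K+K$ are distinct, because $K$ is not initial and $\C$ is pointed or extensive. So $\kappa$ is a bijection.
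\end{proof}

\begin{cor}\label{iff}
In cases \textnormal{(1)} and \textnormal{(2)} of \ref{necessity}, with $\C_0$ pointed or extensive, every $\J$-ary variety is the $\V$-category of algebras of a $\J$-ary $\V$-monad if and only if $\J$ is eleutheric and admits free algebras. \qed
\end{cor}

\noindent For example, \ref{iff} applies to every small dense subcategory of a Grothendieck topos, of the categories of posets and of small categories, and of the categories of groups and of modules over a ring. All of these are locally presentable, so their small subcategories of arities are chain-bounded and eleuthericity alone is the exact condition.

\section{Induced monads and strongly finitary monads}\label{sec:induced}

Without saturation, being $\J$-induced can be weaker than being $\J$-ary. So the results of \S\ref{sec:necessity} do not yet tell us when the monads of all varieties are $\J$-induced. We now answer this question in two broad settings.

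\begin{theo}\label{induced}
Suppose that one of the following holds:
\begin{enumerate}[label=\textnormal{(\alph*)},nosep]
\item $\C_0$ is pointed;
\item the unit of $\V$ is terminal, every non-initial object of $\C$ has a global element, and $\J$ contains the initial object and is closed up to isomorphism under $X\mapsto X+1$.
\end{enumerate}
Then every $\J$-ary variety is isomorphic over $\C$ to $\T\Alg$ for a $\J$-induced $\V$-monad $\T$ if and only if $\J$ is saturated and admits free algebras.
\end{theo}
\begin{proof}
The `if' direction follows from \ref{exact}. For the converse, $\J$ clearly admits free algebras. Let $G$ and $H$ be $\J$-induced; we must show that $GH$ is so.

Write $\Delta1$ for the terminal $\V$-endofunctor, and put $Q=\Id+\Delta1$. In case (a), $\Delta1$ is also initial, so it is $\J$-induced and $Q\cong\Id$. In case (b), every object $B$ gives a constant $\V$-functor $\Delta B\cong P_{0,B}$, which is $\J$-induced. In both cases $E=\Delta1+G+H$ is $\J$-induced.

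An algebra $EA\to A$ for this endofunctor is therefore a family of morphisms $\C(J,A)\otimes EJ\to A$ that is $\V$-natural in $J$. Naturality is expressed by equations of arity $K$ and parameter $\J(J,K)\otimes EJ$, for $J,K\in\ob\J$. So these algebras form a $\J$-ary variety, whose monad $\T$ is $\J$-induced by hypothesis. By Lambek's lemma the canonical $\V$-natural transformation $\Id+ET\to T$ is invertible, that is,
\begin{equation}\label{eq:lambek}
T\;\cong\;Q+GT+HT.
\end{equation}

We claim that $GHQ$ is $\J$-induced. Call a $\V$-endofunctor \textit{inhabited} if it receives a $\V$-natural transformation from $\Delta1$. It then receives one from every $\V$-endofunctor, so it is a retract of any coproduct of which it is a summand.

Suppose first that $HQ$ and $GHQ$ are inhabited. Since $Q$ is inhabited, it is a retract of $T$ by \eqref{eq:lambek}. Hence $HQ$ is a retract of $HT$, which is then inhabited and so is a retract of $T$. Thus $HQ$ is a retract of $T$. In the same way $GHQ$ is a retract of $GT$, which is then inhabited and so is a retract of $T$. Hence $GHQ$ is $\J$-induced. In case (a) every $\V$-endofunctor is inhabited and $Q\cong\Id$, so the proof is complete in that case.

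Now assume (b), with $\C_0$ not pointed. Then $0$ has no global element, so every object with a morphism to $0$ is initial. If $H1$ has a global element, then $HQ$ is inhabited via $\Delta1\to\Delta H1=H\Delta1\to HQ$, and likewise for $GH$. If $H1$ or $GH1$ has no global element, then it is initial, so $H$ or $GH$ is constant at $0$. In that event $GHQ$ is constant and hence $\J$-induced. This proves the claim for all $\J$-induced $G$ and $H$.

Finally, let $\theta:L=\Lan_j(GHj)\to GH$ be the canonical transformation. The claim, applied to $(G,H)$ and to $(L,\Id)$, shows that $\theta Q:LQ\to GHQ$ is a transformation between $\J$-induced endofunctors. It is invertible on $\J$, since $Q$ maps $\J$ into $\J$ up to isomorphism. Hence $\theta_{X+1}$ is invertible for every $X$. If $X$ has a global element, then $X$ is a retract of $X+1$, so $\theta_X$ is invertible. Otherwise $X$ is initial and hence isomorphic to an arity. Thus $\theta$ is invertible.
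\end{proof}

\noindent Let $\SF(\V)\hookrightarrow\V$ consist of the finite copowers of $I$. An operation with arity in $\SF(\V)$ is a morphism $A^n\otimes C\to A$, and an $\SF(\V)$-induced monad is called \textbf{strongly finitary} \cite{KellyLack,Adamek}.

\begin{theo}\label{cartesian}
Suppose that $\V_0$ is extensive, that $I$ is terminal, and that every non-initial object has a global element. Then every $\SF(\V)$-ary variety is the $\V$-category of algebras of a strongly finitary $\V$-monad if and only if $\V$ is cartesian, i.e.\ the canonical morphisms $X\otimes B\to X\times B$ are invertible.
\end{theo}
\begin{proof}
Put $\J=\SF(\V)$. If $\V$ is cartesian, then $\J$ is bounded and eleutheric \cite[2.4]{LP}, and \ref{main} applies.

Conversely, $\J$ is saturated by \ref{induced}(b). Fix an object $B$. The $\V$-functors $(-)^2\cong P_{1+1,I}$ and $\Id+\Delta B$ are $\J$-induced, and hence so is their composite. An extensive category with products is distributive \cite{CLW}, so this composite is
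\[ X\;\longmapsto\;X^2+(X\times B)+(B\times X)+B^2. \]
Since $E\mapsto\Lan_j(Ej)$ preserves coproducts and $\V_0$ is extensive, every summand of a $\J$-induced endofunctor is $\J$-induced. So $-\times B$ is $\J$-induced, as is $-\otimes B\cong P_{I,B}$. The canonical transformation $-\otimes B\to-\times B$ is invertible at each arity $n\cdot1$, where both sides are $n\cdot B$ by distributivity. It is therefore invertible everywhere.
\end{proof}

\begin{egg}
Each of the following closed categories satisfies the hypotheses of \ref{cartesian} and is not cartesian. Each therefore has an $\SF(\V)$-ary variety that is not the $\V$-category of algebras of any strongly finitary $\V$-monad.
\begin{enumerate}[nosep]
\item Extended metric spaces and nonexpansive maps, with the sum metric on tensor products. The varieties used in the proof of \ref{induced} are then varieties of quantitative algebras, since a parameter $C$ amounts to a family of operations with prescribed bounds on their distances. So we recover the negative result of \cite{Adamek,MGR}.
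\item Small $2$-categories, with the symmetric Gray tensor product.
\item Small categories, with the funny tensor product.
\item Topological spaces, with the tensor product that classifies separately continuous maps. \qed
\end{enumerate}
\end{egg}

\section{Examples separating the hypotheses}\label{sec:examples}

The examples in this section are chosen to be as simple as possible. The first shows that saturation is strictly weaker than eleuthericity; the two notions are compared in \cite[\S3]{Pres}, where no separating example is given.

\begin{egg}\label{lattice}
Let $\V=\Set$, let $\C$ be the lattice of subsets of $\{1,2\}$, and let $\J$ consist of the two singletons. Each $P_{K,B}$ preserves all joins, so $\J$ is saturated. Let $D$ be constant at $X=\{1,2\}$. Then $NX*\C(\{1\},D-)$ has two elements, while $\C(\{1\},NX*D)$ has one. So $\J$ is not eleutheric. \qed
\end{egg}

\begin{egg}\label{rings}
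Let $\V=\Set$, let $\C$ be the category of commutative rings, and let $\J$ consist of the rings $\mathbb Z[x_1,\dots,x_n]$ with $n\ge0$ and the zero ring $\mathbf 0$. All arities are finitely presentable, so $\J$ is chain-bounded.

The weight $N\mathbf 0$ is representable. For $X\ne\mathbf 0$, the category $\J/X$ consists of polynomial rings over $X$ and has finite coproducts, so $NX$-weighted colimits are sifted. Hence $P_{K,B}$ is $\J$-ary for each polynomial ring $K$. Every ring carries exactly one operation of arity $\mathbf 0$ and parameter $B$, and every ring homomorphism preserves it, so $(\mathbf 0,B)\Alg\cong\C$. Thus $\J$ is weakly eleutheric, and $\Var_\J(\C)\simeq\Mnd_\J(\C)^\op$ by \ref{main}.

Now take $D=\mathbb Q\otimes_{\mathbb Z}j(-)$ and $X=\mathbb Z/2$, so that $NX*D=\mathbb Q\otimes_{\mathbb Z}X=\mathbf 0$. The endofunctor $P=P_{\mathbf 0,\mathbf 0}$ sends $\mathbf 0$ to $\mathbf 0$ and every other ring to $\mathbb Z$. So $NX*PD=\mathbb Z$, whereas $P(NX*D)=\mathbf 0$. Hence $\J$ is not saturated. \qed
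\end{egg}

\noindent Our last example shows that \ref{free} and \ref{amenable} apply outside both classes of strongly amenable subcategories of arities found in \cite[Theorem 2.2]{Struct}.

\begin{egg}\label{heyting}
Let $u$ be the large set of all small ordinals, and let $\mathbb B$ be the Boolean algebra of subsets of $u$ that are small or have small complement. Adjoining a new top element $\top$ gives a Heyting algebra $\mathbb H$ with small meets. Let $\V$ be the poset of those ideals of $\mathbb H$ that have a small cofinal subset. We identify elements of $\mathbb H$ with principal ideals.

The poset $\V$ has small joins, and its small meets are intersections. It is cartesian closed: $[a,y]=\{c\mid c\wedge a\in y\}$ for $a\in\mathbb H$, and $[x,y]$ is the intersection of the $[a,y]$ over a small cofinal subset of $x$. Small directed joins are unions, so $[a,-]$ preserves them. Hence $\J=\{\emptyset,u,\top\}$ is a chain-bounded subcategory of arities in $\C=\V$, with $\E$ the class of isomorphisms and $\lambda=\omega$.

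\textit{No small eleutheric subcategory of arities contains $\J$.} Suppose that $\K$ is one. For $a\in\mathbb B$, consider the $\V$-functor $K\mapsto K\vee\neg a$ on $\K$. The value of its left Kan extension at $a$ is $\bigvee_K[K,a]\wedge(K\vee\neg a)$. This is at least $u$, as the terms $K=\top$ and $K=\emptyset$ show. Applying $[u,-]$ and using eleuthericity, we get
\[ \top\;=\;\bigvee_{K\in\ob\K}[K,a]\wedge[u,K\vee\neg a]. \]
A join of ideals contains $\top$ only if one of them does. So some $K$ satisfies $K\le a$ and $u\le K\vee\neg a$, whence $K=a$. Thus $\K$ contains the large set $\mathbb B$, a contradiction.

\textit{The closed category $\V$ is not locally bounded.} If it were, it would have a factorization system $(\E,\M)$ with arbitrary wide pushouts of $\E$-morphisms, and a small generator such that $g_x\to x$ lies in $\E$ for every $x$. Here $g_x$ is the join of the generators below $x$. Every family $(x_i)$ would then have a join, namely the wide pushout of the $\E$-morphisms $g\to g\vee x_i$, where $g=\bigvee_ig_{x_i}$.

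But the singletons have no join in $\V$. Such a join would have a small cofinal subset, and so would contain a set $s$ with small complement. For each $\beta\in u$, it would also lie below the ideal generated by $u\setminus\beta$ and the singletons contained in $\beta$. So $s\cap\beta$ would be finite for every $\beta$, which is absurd. \qed
\end{egg}

\noindent By \ref{exact}, the duality between $\J$-ary varieties and $\J$-ary monads holds exactly when $\J$ is weakly eleutheric and admits free algebras. It remains open whether every small eleutheric subcategory of arities in a cocomplete $\V$-category admits free algebras. Theorem \ref{wvp} gives a positive answer for locally presentable $\V$ under weak Vop\v{e}nka's principle, but we have neither a proof nor a counterexample in general.

\end{document}
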